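\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\om{\omega}
\def\Dd{\Delta}
\def\pp{\partial}
\def\na{\nabla}
\def\ep{\epsilon}
\def\R{{\mathbf R}}
\def\PP{{\mathbb P}}

\begin{document}
\title[2D MHD with mixed partial dissipation: a short proof]
{A short proof of global regularity for the 2D MHD equations with mixed partial dissipation and magnetic diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao and Wu proved that the 2D incompressible MHD equations with vertical dissipation and horizontal magnetic diffusion are globally regular for $H^2$ data. We give a short, self-contained proof of their theorem. The $H^1$ estimate reduces to two terms, and a single bilinear inequality then gives the $H^2$ estimate, existence and uniqueness. We also show that the $H^2$ bounds in the theorem must be understood locally in time: on the whole half-line they fail, even for small data with no magnetic field.
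\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the global regularity of planar MHD flows in which the velocity and the magnetic field each diffuse in one direction only. The equations are
\begin{equation}\label{mhd}
\begin{aligned}
&u_t+u\cdot\na u=-\na p+\nu\,u_{yy}+b\cdot\na b,\\
&b_t+u\cdot\na b=\eta\,b_{xx}+b\cdot\na u,\\
&\na\cdot u=\na\cdot b=0,
\end{aligned}
\end{equation}
with $(x,y)\in\R^2$, $t\ge0$ and constants $\nu,\eta>0$. Here $u=(u_1,u_2)$ is the velocity, $b=(b_1,b_2)$ the magnetic field and $p$ the pressure. We write $\om=\na\times u$ and $j=\na\times b$.

With full Laplacians in both equations, global regularity is classical \cite{ST}. For \eqref{mhd} it is the main theorem of Cao and Wu \cite{CW}. Our aim is a simpler proof of that theorem.

\begin{theorem}\label{main}
Let $u_0,b_0\in H^2(\R^2)$ be divergence free. Then \eqref{mhd} has a global classical solution with initial data $(u_0,b_0)$ such that, for every $T>0$,
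\begin{equation}\label{class}
(u,b)\in L^\infty([0,T];H^2),\qquad \om_y\in L^2([0,T];H^1),\qquad j_x\in L^2([0,T];H^1).
\end{equation}
It is the only solution with these data in $L^\infty([0,T];H^2)$. Moreover, $(u,b)\in L^\infty([0,\infty);H^1)$ and $\om_y,j_x\in L^2([0,\infty);L^2)$.
\end{theorem}

In \cite{CW}, \eqref{class} is printed with $[0,\infty)$ in place of $[0,T]$. The argument given there proves \eqref{class} as stated above, because the coefficient in its last Gronwall inequality is only shown to be locally integrable in time. No proof can remove this restriction. We show in Theorem \ref{growth} that for $b_0=0$ and a dense set of $u_0\in H^2$,
$$
\sup_{t\ge0}\|\om_x(t)\|_{L^2}=\infty\qquad\text{and}\qquad\int_0^\infty\|\om_{xy}(t)\|_{L^2}^2\,dt=\infty .
$$
Thus the printed statement is false if it is read as a bound uniform in time, and Theorem \ref{main} is its correct form.

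The proof in \cite{CW} splits the nonlinearity into components and estimates four terms at the $H^1$ level and twelve at the $H^2$ level. It takes existence from the fully dissipative theory, and uniqueness from a criterion involving $\|\om\|_{L^\infty}+\|j\|_{L^\infty}$. Our proof needs neither the splitting nor these outside results. The point is that, for divergence-free $v$, the only dissipation needed to bound $v\cdot\na w$ is that of
$$
\pp_xv_1=-\pp_yv_2\qquad\text{and}\qquad w_{xy}.
$$
Each of these is both an $x$-derivative and a $y$-derivative, so it does not matter in which direction $v$ or $w$ diffuses. The whole MHD nonlinearity therefore obeys one inequality, \eqref{key} below, which treats $u$ and $b$ alike. The mixed pattern of the dissipation enters only in the $H^1$ estimate, where two terms suffice.

Several ingredients come from earlier work. The order of the estimates and the integration by parts in the $H^1$ estimate are those of \cite{CW}. The product inequality \eqref{prod} is proved by Ladyzhenskaya's argument \cite{La}, and is the dual form of the triple product lemma of \cite{CW}. The closest precedent for \eqref{key} is in the uniqueness proof of Liang, Zhang and Zhu \cite{LZZ} for the Navier--Stokes equations with viscosity in one direction. Our contribution is to apply such a bound to the coupled system as a whole, so that it does all the work after the $H^1$ estimate. Other patterns of partial dissipation are treated by Du and Zhou \cite{DZ}. Li and Ye \cite{LY} have recently treated the harder case in which $u$ and $b$ diffuse in the same direction; they too use Fourier truncation and group the $H^1$ nonlinearity into two terms. For $b=0$, Paicu and Zhu \cite{PZ} obtain $H^2$ bounds uniform in time for small data with a reflection symmetry and small weighted vorticity. Theorem \ref{growth} shows that smallness in $H^2$ alone is not enough.

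Section \ref{sec2} contains the entire proof of Theorem \ref{main}. Section \ref{sec3} proves Theorem \ref{growth} and is not needed for Theorem \ref{main}. We write $\|f\|$ and $\langle f,g\rangle$ for the $L^2$ norm and inner product, and $\|f\|_q$ for the $L^q$ norm. Constants $C,c>0$ depend at most on $\nu$ and $\eta$.

\section{Global regularity}\label{sec2}

For pairs of vector fields $z=(u,b)$ and $z'=(u',b')$, set
\begin{gather*}
Az=-(\nu u_{yy},\,\eta b_{xx}),\qquad [z]^2=\nu\|u_y\|^2+\eta\|b_x\|^2,\\
B(z,z')=(u\cdot\na u'-b\cdot\na b',\ u\cdot\na b'-b\cdot\na u').
\end{gather*}
Call $z$ divergence free if $u$ and $b$ are, and let $\PP$ be the orthogonal projection of $L^2$ onto such pairs. For such $z$ the second component of $B(z,z)$ is divergence free, so \eqref{mhd} reads
\begin{equation}\label{eq}
z_t+Az+\PP B(z,z)=0.
\end{equation}
Integration by parts and Plancherel's theorem give, for divergence-free $z$,
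\begin{gather*}
\langle Az,z\rangle=[z]^2,\qquad \langle B(z,z'),z'\rangle=0,\\
\|\na z\|^2=\|\om\|^2+\|j\|^2,\qquad [\na z]^2=\nu\|\om_y\|^2+\eta\|j_x\|^2,\\
\|\na^2z\|^2=\|\Dd z\|^2=\|\na\om\|^2+\|\na j\|^2,\qquad
[\na^2z]^2=[\Dd z]^2=\nu\|\na\om_y\|^2+\eta\|\na j_x\|^2 .
\end{gather*}

We use Friedrichs' approximation. Let $J_n$ be the orthogonal projection onto divergence-free pairs with Fourier support in $|\xi|\le n$, and consider
\begin{equation}\label{app}
z_t+Az+J_nB(z,z)=0,\qquad z(0)=J_nz_0,\qquad z_0=(u_0,b_0).
\end{equation}
This is an ODE with a locally Lipschitz vector field on the range of $J_n$, which lies in every $H^s$. Pairing with $z$ gives
\begin{equation}\label{L2}
\|z(t)\|^2+2\int_0^t[z]^2\,d\tau\le\|z_0\|^2,
\end{equation}
so the solution is global. Since $\Dd z$ and $\Dd^2z$ are also in the range of $J_n$, the projection drops out of the estimates below.

\subsection{A bilinear inequality}

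\begin{lemma}\label{lem}
For scalar or vector functions $f,g\in H^1(\R^2)$,
\begin{equation}\label{prod}
\big\|\,|f|\,|g|\,\big\|^2\le\|f\|\,\|f_x\|\,\|g\|\,\|g_y\|.
\end{equation}
If $z\in H^1$ is divergence free and $z'\in H^2$, then
\begin{equation}\label{key}
\|B(z,z')\|^2\le C\,\|z\|\,[z]\,\|\na z'\|\,[\na z'].
\end{equation}
\end{lemma}

\begin{proof}
By the fundamental theorem of calculus,
\begin{equation}\label{ftc}
|f(x,y)|^2\le\int_\R(|f||f_x|)(s,y)\,ds,\qquad |g(x,y)|^2\le\int_\R(|g||g_y|)(x,s)\,ds .
\end{equation}
Multiplying these, integrating and using Cauchy--Schwarz gives \eqref{prod}.

Each term of $B(z,z')$ has the form $v\cdot\na w=v_1w_x+v_2w_y$ with $v\in\{u,b\}$ and $w\in\{u',b'\}$. By \eqref{prod},
$$
\|v_1w_x\|^2\le\|v_1\|\,\|\pp_xv_1\|\,\|w_x\|\,\|w_{xy}\|,\qquad
\|v_2w_y\|^2\le\|v_2\|\,\|\pp_yv_2\|\,\|w_y\|\,\|w_{xy}\|.
$$
For either choice of $v$ we have $\|\pp_xv_1\|=\|\pp_yv_2\|\le C[z]$, and for either choice of $w$ we have $\|w_{xy}\|\le C[\na z']$.
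\end{proof}

\subsection{{\it A priori} bound in $H^1$}

\begin{proposition}\label{H1}
The solution of \eqref{app} satisfies, for all $t\ge0$,
$$
\|\na z(t)\|^2+\int_0^t[\na z]^2\,d\tau\le K:=\|\na z_0\|^2\exp\big(C\|z_0\|^2+C\|z_0\|^4\big).
$$
\end{proposition}

\begin{proof}
If $\na\cdot v=0$, then $\na\times(v\cdot\na w)=v\cdot\na(\na\times w)+v_x\cdot w_y-v_y\cdot w_x$. Hence
$$
\na\times B(z,z)=\big(u\cdot\na\om-b\cdot\na j,\ \ u\cdot\na j-b\cdot\na\om+2u_x\cdot b_y-2u_y\cdot b_x\big).
$$
Pair \eqref{app} with $-\Dd z$, which amounts to pairing its curl with $(\om,j)$. The transport terms cancel, and one integration by parts in $x$ gives
\begin{equation}\label{H1id}
\frac12\frac{d}{dt}\|\na z\|^2+[\na z]^2=2\int j\,u_y\cdot b_x+2\int u\cdot(j\,b_y)_x .
\end{equation}
Note that $|(jb_y)_x|\le C|\na b||\na b_x|$, $\|\na b\|=\|j\|$ and $\|\na b_x\|=\|j_x\|$. Apply \eqref{prod} with $(f,g)=(j,b_x)$ and with $(f,g)=(\na b,u)$. The right side of \eqref{H1id} is then at most
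$$
2\|u_y\|\,\|j\|\,\|j_x\|+C\big(\|u\|\,\|u_y\|\,\|j\|\big)^{\frac12}\|j_x\|^{\frac32}
\le\frac\eta2\|j_x\|^2+C(1+\|u\|^2)\,\|u_y\|^2\,\|j\|^2 .
$$
Gronwall's inequality and \eqref{L2} finish the proof.
\end{proof}

\subsection{{\it A priori} bound in $H^2$}

\begin{proposition}\label{H2}
The solution of \eqref{app} satisfies, for all $t\ge0$,
$$
\|\Dd z(t)\|^2+\int_0^t[\Dd z]^2\,d\tau\le\|\Dd z_0\|^2\exp\big(C(Kt)^{\frac23}\big).
$$
\end{proposition}

\begin{proof}
Put $Z=\Dd z$ and $G=(\|\na z\|\,[\na z])^{2/3}$. By the Leibniz rule,
$$
\Dd B(z,z)=B(z,Z)+B(Z,z)+2B(z_x,z_x)+2B(z_y,z_y).
$$
The first term is orthogonal to $Z$. By \eqref{key}, each of the others has norm at most $CG^{3/4}\|Z\|^{1/2}[Z]^{1/2}$. Pairing \eqref{app} with $\Dd^2z$ therefore gives
\begin{equation}\label{young}
\frac12\frac{d}{dt}\|Z\|^2+[Z]^2\le CG^{\frac34}\|Z\|^{\frac32}[Z]^{\frac12}\le\frac12[Z]^2+CG\|Z\|^2 .
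\end{equation}
By Proposition \ref{H1} and H\"older's inequality, $\int_0^tG\,d\tau\le(Kt)^{2/3}$. Now apply Gronwall's inequality.
\end{proof}

\subsection{Existence and uniqueness in Theorem \ref{main}}

Let $z,\tilde z\in L^\infty([0,T];H^2)$ be divergence free and solve \eqref{eq} with right sides $r,\tilde r\in L^\infty([0,T];L^2)$. Their time derivatives lie in $L^\infty([0,T];L^2)$, so we may pair the equation for $Z=z-\tilde z$ with $Z$. We have
$$
B(z,z)-B(\tilde z,\tilde z)=B(\tilde z,Z)+B(Z,z).
$$
Again the first term is orthogonal to $Z$ and the second is bounded by \eqref{key}. So \eqref{young} holds with the extra term $\langle r-\tilde r,Z\rangle$, and
\begin{equation}\label{diff}
\frac{d}{dt}\|Z\|^2\le(1+CG)\|Z\|^2+\|r-\tilde r\|^2,\qquad G\le C\|z\|_{H^2}^{4/3}.
\end{equation}
With $r=\tilde r=0$, this proves uniqueness.

For existence, let $z^n$ be the solution of \eqref{app}. It is bounded in $L^\infty([0,T];H^2)$ uniformly in $n$, and it solves \eqref{eq} with right side $r_n=(\PP-J_n)B(z^n,z^n)$. Since $H^2\subset L^\infty$ and $H^1\subset L^4$,
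\begin{equation}\label{rn}
n\|r_n\|\le\|B(z^n,z^n)\|_{H^1}\le C\|z^n\|_{H^2}^2 .
\end{equation}
By \eqref{diff}, $(z^n)$ is a Cauchy sequence in $C([0,T];L^2)$, and by interpolation also in $C([0,T];H^{3/2})$, for every $T$. As $H^{3/2}\subset L^\infty\cap H^1$, the nonlinear terms converge in $C([0,T];L^2)$. The limit $z$ thus solves \eqref{eq} with $z(0)=z_0$. By weak lower semicontinuity it satisfies \eqref{L2} and the bounds of Propositions \ref{H1} and \ref{H2}. These contain all the bounds in Theorem \ref{main}. \qed

\subsection{The solution is classical}

The solution just constructed is what \cite{CW} calls a classical solution. For completeness we check the pointwise meaning as well. The solution is continuous for $t\ge0$, and we show that every derivative in \eqref{mhd} is continuous for $t>0$.

Let $W^s$ be the space with norm $\int\langle\xi\rangle^s|\hat f|\,d\xi$, where $\langle\xi\rangle=1+|\xi|$. For $s\ge0$ it is an algebra of continuous functions on which $\PP$ is bounded. On $H^s$ and on $W^s$, the multiplier $A^\alpha e^{-tA}$ has norm at most $t^{-\alpha}$ for $0\le\alpha\le1$. Fix $0<2\tau<T$.

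As in \eqref{rn}, $F=\PP B(z,z)$ is bounded in $H^1$ on $[0,T]$. By Duhamel's formula, $A^{3/4}z$ is bounded in $H^1$ on $[\tau,T]$. For $k=1,2$, the function $\langle\xi\rangle^{1/8}/(\langle\xi\rangle+|\xi_k|^{3/2})$ is in $L^2$, because the set where the denominator is at most $\lambda$ has area $O(\lambda^{5/3})$ and $\frac53<\frac74$. So Cauchy--Schwarz gives
$$
\|z\|_{W^{9/8}}\le C\big(\|z\|_{H^2}+\|A^{3/4}z\|_{H^1}\big).
$$
Hence $\na z$, $B(z,z)$ and $F$ are bounded in $W^{1/8}$ on $[\tau,T]$. Next,
$$
Az(t)=Ae^{-(t-\tau)A}z(\tau)-\int_\tau^tA^{31/32}e^{-(t-s)A}A^{1/32}F(s)\,ds
$$
is bounded in $W^{1/16}$ on $[2\tau,T]$. Thus $\na z$, $Az$, $B(z,z)$ and $F$ are bounded in $W^{1/16}$ on this interval, and they are continuous in $t$ with values in $H^{-2}$. Splitting low and high frequencies shows that they are continuous with values in $W^0$. By the equations, so are $z_t$ and $\na p$. The proof of Theorem \ref{main} is complete. \qed

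\medskip
As observed in \cite{CW}, exchanging the two coordinates and the two components of each field gives the same theorem for the dissipative terms $\nu u_{xx}$ and $\eta b_{yy}$.

\section{Growth on the half-line}\label{sec3}

This section shows that $[0,T]$ cannot be replaced by $[0,\infty)$ in \eqref{class}. Let $X$ be the Banach space of divergence-free fields in $H^2(\R^2)$, with norm $\|u\|+\|\Dd u\|$.

\begin{theorem}\label{growth}
For all $u_0$ in a dense $G_\delta$ subset of $X$, the solution of \eqref{mhd} with data $(u_0,0)$ satisfies
$$
\sup_{t\ge0}\|\om_x(t)\|=\infty\qquad\text{and}\qquad\int_0^\infty\|\om_{xy}(t)\|^2\,dt=\infty .
$$
\end{theorem}

In these examples $b\equiv0$, so they say nothing about the bound on $j_x$ alone. Replacing $u$ by $\nu^{-1}u(x,y,t/\nu)$, we assume $\nu=1$. By \eqref{L2} and \eqref{H1id},
\begin{equation}\label{en}
\|u(t)\|^2+2\int_0^t\|u_y\|^2\,d\tau\le\|u_0\|^2,\qquad
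\|\om(t)\|^2+2\int_0^t\|\om_y\|^2\,d\tau\le\|\om_0\|^2 .
\end{equation}

The idea is that a thin vertical jet has small energy and obeys Burgers' equation on its axis. A rarefaction wave on the axis then compresses the vorticity in the direction that has no diffusion. Restriction to an axis of symmetry was used by E and Engquist \cite{EE} for the Prandtl equation. Weighted integrals of odd vorticity are used for the Euler equations by Kiselev and \v Sver\'ak \cite{KS}, and category arguments for growth appear in \cite{DE}.

\subsection{Two equations on the axis}

Suppose that $u_1$ is odd and $u_2$ is even in $x$. By uniqueness this holds for all $t$ if it holds at $t=0$. Then $\om$ is odd in $x$. Normalize the pressure by $\hat p=-|\xi|^{-2}\sum\xi_i\xi_k\widehat{u_iu_k}$ and define
$$
V(y,t)=u_2(0,y,t),\qquad P(y,t)=p(0,y,t),\qquad \Theta(y,t)=\int_0^\infty\frac{\om(x,y,t)}{x}\,dx .
$$
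Norms of functions of $y$ alone are taken over $\R$.

\begin{lemma}\label{axis}
The functions $V$ and $\Theta$ belong to $C([0,T];L^2)\cap L^2([0,T];H^1)$ and solve
\begin{equation}\label{axeq}
V_t+VV_y-V_{yy}=-P_y,\qquad \Theta_t+V\Theta_y-\Theta_{yy}=R,
\end{equation}
where
\begin{equation}\label{err}
\int_0^T\|P\|^2\,dt\le CT^{\frac14}\|u_0\|^{\frac52}\|\om_0\|^{\frac32},\qquad
\int_0^T\|R\|_1^2\,dt\le C\|\om_0\|^4 .
\end{equation}
In addition,
\begin{equation}\label{th}
\|\Theta\|^2\le8\|\om\|\,\|\om_x\|,\qquad\|\Theta_y\|^2\le8\|\om_y\|\,\|\om_{xy}\| .
\end{equation}
\end{lemma}

\begin{proof}
An odd $f\in H^1(\R)$ satisfies $|f(x)|\le x^{1/2}\|f'\|$ for $x>0$. Hence, for every $h>0$,
\begin{equation}\label{split}
\int_0^h\frac{|f|}x\,dx\le2h^{\frac12}\|f'\|,\qquad\int_h^\infty\frac{|f|}x\,dx\le h^{-\frac12}\|f\| .
\end{equation}
Optimizing in $h$ and integrating in $y$ gives \eqref{th}. The regularity of $\Theta$ follows from \eqref{th}, applied also to time differences, together with \eqref{class} and $\om\in C([0,T];L^2)$. The regularity of $V$ follows by taking traces.

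All terms in the equation for $u_2$ are in $L^2([0,T];H^1)$. Their traces on $x=0$, where $u_1=0$, give the equation for $V$. By \eqref{ftc} and Lemma \ref{lem},
$$
\|P\|^2\le\|p\|\,\|p_x\|\le\big\||u|^2\big\|\,\|u\cdot\na u\|
\le C\|u\|^{\frac32}\|\om\|\,\|u_y\|\,\|\om_y\|^{\frac12}.
$$
H\"older's inequality and \eqref{en} give the first bound in \eqref{err}.

Next divide $\om_t+u\cdot\na\om=\om_{yy}$ by $x$, integrate over $x>h$, and integrate the term containing $\om_x$ by parts. The function $\Theta^h=\int_h^\infty x^{-1}\om\,dx$ satisfies
$$
\Theta^h_t+V\Theta^h_y-\Theta^h_{yy}
=\frac{u_1\om}{x}\Big|_{x=h}+\int_h^\infty\Big(\Big(\frac{u_1}x\Big)_x\,\om-\frac{u_2-V}x\,\om_y\Big)\,dx .
$$
Since $u_1$ and $\om$ vanish on $x=0$, the $L^1(\R)$ norm of the boundary term is at most $\|\pp_xu_1\|\,\|\om_x\|_{L^2(0<x<h)}$. This tends to $0$ boundedly as $h\to0$. On the half-plane $x>0$, Hardy's inequality and the formula $(u_1/x)_x=\int_0^1s\,(\pp_{xx}u_1)(sx,y)\,ds$ give
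$$
\Big\|\frac{u_2-V}x\Big\|\le2\|\pp_xu_2\|\le2\|\om\|,\qquad
\Big\|\Big(\frac{u_1}x\Big)_x\Big\|\le\|\pp_{xx}u_1\|=\|\pp_{xy}u_2\|\le\|\om_y\| .
$$
By \eqref{split}, $\Theta^h\to\Theta$ in $L^2([0,T];H^1)$. Letting $h\to0$, we obtain the equation for $\Theta$ with $\|R\|_1\le3\|\om\|\,\|\om_y\|$. The second bound in \eqref{err} now follows from \eqref{en}.
\end{proof}

\subsection{Amplification at small energy}

Let $N(u_0)$ denote either of the quantities
$$
\sup_{t\ge0}\|\om_x(t)\|,\qquad\Big(\int_0^\infty\|\om_{xy}\|^2\,dt\Big)^{\frac12}.
$$

\begin{proposition}\label{amp}
For every $\delta>0$, the ratio $N(u_0)/\|\na\om_0\|$ is unbounded on the set of $u_0\in X$ with $0<\|u_0\|\le\delta$.
\end{proposition}

\begin{proof}
We first write down explicit solutions of \eqref{axeq} with $P=R=0$, using the Cole--Hopf transformation. Fix $0<\kappa\le\frac12$. The function $\phi=\kappa+(1+t)^{-1/2}e^{-y^2/(4(1+t))}$ solves the heat equation. Set
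$$
m=1-\frac\kappa\phi,\qquad U=-\frac{2\phi_y}\phi=\frac{y\,m}{1+t}.
$$
These are Schwartz functions of $y$, and differentiation shows that
$$
U_t+UU_y=U_{yy},\qquad m_t+Um_y=m_{yy}.
$$
Since $m_0:=m(\cdot,0)=(1+\kappa e^{y^2/4})^{-1}\le\kappa^{-1/8}e^{-y^2/32}$, we have
\begin{equation}\label{m0}
\|m_0\|+\|ym_0\|\le C\kappa^{-\frac18}.
\end{equation}
Also $m(y,t)=M(\kappa y,\kappa^2(1+t))$, where $M(Y,s)=(1+\sqrt s\,e^{Y^2/(4s)})^{-1}$ does not depend on $\kappa$. With $T=\kappa^{-2}-1$, a change of variables gives
\begin{equation}\label{mT}
\|m(T)\|^2\ge c\kappa^{-1},\qquad\int_0^T\|m_y\|^2\,dt\ge c\kappa^{-1}.
\end{equation}

Now take $u_0=(-\pp_y\psi,\pp_x\psi)$ with
$$
\psi=x\big(y\,e^{-x^2/\ep^4}+\ep\,e^{-x^2/\ep^8}\big)\,m_0(y).
$$
This field has the symmetry of Lemma \ref{axis}, and $\om_0=\Dd\psi$. We let $\ep\to0$ with $\kappa$ fixed. Constants implied by $O(\cdot)$ may depend on $\kappa$, while $C$ and $c$ do not. The $k$th derivative of $xe^{-x^2/a^2}$ has $L^2(\R)$ norm $c_ka^{3/2-k}$. Together with \eqref{m0}, this gives, for small $\ep$,
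\begin{equation}\label{size}
\|u_0\|=O(\ep),\qquad\|\om_0\|\le C\kappa^{-\frac18}\ep^{-1},\qquad\|\na\om_0\|\le C\kappa^{-\frac18}\ep^{-5}.
\end{equation}
Put $(\theta,\rho)=-\frac{\ep^3}{2\sqrt\pi}(\Theta,R)$. Since $\int_0^\infty x^{-1}(xe^{-x^2/a^2})''\,dx=-2\sqrt\pi/a$, the initial values satisfy
$$
V(\cdot,0)=(y+\ep)m_0\to U(\cdot,0),\qquad\theta(\cdot,0)=(1+\ep y)m_0+O(\ep^5)\to m_0\qquad\text{in }L^2 .
$$
By \eqref{err} and \eqref{size}, $P\to0$ in $L^2([0,T];L^2)$ and $\rho\to0$ in $L^2([0,T];L^1)$.

The differences $D=V-U$ and $E=\theta-m$ solve
$$
D_t+DD_y+(UD)_y-D_{yy}=-P_y,\qquad E_t+VE_y-E_{yy}=\rho-Dm_y .
$$
Both lie in $L^2([0,T];H^1)$ and have time derivatives in $L^2([0,T];H^{-1})$. Pairing the equations with $D$ and $E$, and using $\|E\|_\infty\le\|E\|+\|E_y\|$, we get
\begin{align*}
\frac{d}{dt}\|D\|^2+\|D_y\|^2&\le\|U_y\|_\infty\|D\|^2+\|P\|^2,\\
\frac{d}{dt}\|E\|^2+\|E_y\|^2&\le C(1+\|V\|_\infty^2)\|E\|^2+C\big(\|\rho\|_1+\|D\|\,\|m_y\|\big)^2 .
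\end{align*}
The first inequality shows that $D\to0$ in $C([0,T];L^2)\cap L^2([0,T];H^1)$. In particular $V$ stays bounded in $L^2([0,T];L^\infty)$. The second then shows that $E\to0$ in the same spaces as $D$. So for small $\ep$, the lower bounds \eqref{mT} hold for $\theta$, with a smaller $c$.

On the other hand, \eqref{th} and \eqref{en} give
$$
\|\theta(T)\|^2\le C\ep^6\|\om_0\|\,\|\om_x(T)\|,\qquad
\int_0^T\|\theta_y\|^2\,dt\le C\ep^6\|\om_0\|\Big(\int_0^T\|\om_{xy}\|^2\,dt\Big)^{\frac12}.
$$
For either choice of $N$, we conclude from \eqref{size} that
$$
c\kappa^{-1}\le C\ep^6\|\om_0\|\,N(u_0)\le C\kappa^{-\frac14}\,\frac{N(u_0)}{\|\na\om_0\|}.
$$
The ratio is therefore at least $c\kappa^{-3/4}$, while $\|u_0\|=O(\ep)$. It remains to choose first $\kappa$ and then $\ep$ small.
\end{proof}

\subsection{Proof of Theorem \ref{growth}}

The functional $N$ is translation invariant. It is also lower semicontinuous along weakly convergent sequences in $X$. Indeed, suppose $u_0^k\rightharpoonup u_0$. By Section \ref{sec2}, for each $T$ the solutions $u^k$ are bounded in $L^\infty([0,T];H^2)$, and their time derivatives are bounded in $L^\infty([0,T];L^2)$. By the theorems of Rellich and Arzel\`a--Ascoli, every subsequence has a further subsequence that converges in $C([0,T];L^2_{\rm loc})$. Testing against compactly supported divergence-free fields shows that the limit is a solution in $L^\infty([0,T];H^2)$ with data $u_0$. By uniqueness it is the solution of Theorem \ref{main}. Hence $N(u_0)\le\liminf N(u_0^k)$.

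In particular, the sets $S_L=\{u_0\in X:N(u_0)\le L\}$ are closed. Suppose that $S_L$ contains a closed ball with center $u_*$ and radius $2\delta$. If $\|u_0\|_X\le2\delta$, translation invariance gives $u_0+u_*(\cdot+h)\in S_L$ for every $h\in\R^2$. These fields converge weakly to $u_0$ as $|h|\to\infty$, so $u_0\in S_L$.

The scaling $u\mapsto\mu u(\mu x,\mu y,\mu^2t)$ preserves the equation and $\|u_0\|$. It multiplies both $N(u_0)$ and $\|\na\om_0\|=\|\Dd u_0\|$ by $\mu^2$. Given $u_0\in X$ with $0<\|u_0\|\le\delta$, choose $\mu$ so that $\mu^2\|\na\om_0\|=\delta$. The rescaled field lies in $S_L$, which means that
$$
N(u_0)\le\frac L\delta\,\|\na\om_0\| .
$$
This contradicts Proposition \ref{amp}. Hence $S_L$ is nowhere dense, for both choices of $N$ and all $L=1,2,\dots$. Baire's theorem completes the proof. \qed

\end{document}
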